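\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}

\title{On the cost of recognising a black-box classical group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A Las Vegas algorithm is given which finds standard generators in a
black-box group $G$ isomorphic to a linear, unitary, symplectic or
orthogonal group of dimension $d$ over $\F_q$. It uses $O(\log d)$
random elements and $O(d^{3/2}\log q)+q^{O(1)}$ group operations, and
needs no oracle for element orders. For fixed $q$ the number of
operations is $O((\log|G|)^{3/4})$, and matrices for all the members
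of a generating set $X$ are found with $O(|X|\log|G|)$ operations,
which is best possible. The starting point is an analogue for
classical groups of the fact that a solution of $x^n=1$ in $S_n$ is
likely to be a long cycle.
\end{abstract}

\maketitle

\section{Introduction}
We study the number of group operations needed to recognise a finite
classical group which is given as a black box. For the symmetric and
alternating groups this problem is handled by testing an equation. A
black box hides the cycle type of an element, but Niemeyer and Praeger
\cite{NP06}, sharpening estimates in \cite{BLNPS}, showed that a
random solution of $x^n=1$ in $S_n$ is likely to be an $n$-cycle.
Tests of this kind produce standard generators for $S_n$ with
$O(n\log n)$ operations, a number linear in the logarithm of the group
order.

The other finite simple groups of unbounded rank are the classical
groups, for which $\log|G|$ has order of magnitude $d^2\log q$. We
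show that these groups can be recognised at a cost well below this
linear bound.

\subsection{Statement of results}
Let $q$ be a power of a prime $p$, and let $\Omega$ be a quasisimple
group from Table~1. For even $q$ we treat $\Sp_{2n}(q)$ as the
isomorphic group $\Omega_{2n+1}(q)$, so every classical family is
covered. The last two columns are used in Section~\ref{sec:forms}.
Logarithms written $\log$ are to base $2$, and implied constants are
absolute unless $q$ is said to be fixed.

\bigskip
\begin{center}
\begin{tabular}{|c|l|c|c|c|r|}\hline
Case & $\Omega$ & $n$ & $s$ & $K$ & $\varepsilon$\\ \hline
L & $\SL_d(q)$ & $d$ & $j$ & $\F_q\oplus\F_q$ & $1$\\
U & $\SU_d(q)$ & $d$ & $j$ & $\F_{q^2}$ & $1$\\
S & $\Sp_d(q)$, $q$ odd & $d/2$ & $2j$ & $\F_q$ & $-1$\\
O & $\Omega^{\pm}_d(q)$, $\Omega_d(q)$ & $\lfloor d/2\rfloor$ & $2j$ & $\F_q$ & $1$\\ \hline
\end{tabular}

\medskip
{\bf Table~1\quad The four cases}
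\end{center}

\begin{definition}\label{def:m}
Put $\ell=\lceil\sqrt n\,\rceil$. Let $I$ be the set of integers in
$[n-\ell,\,n-\ell/2]$, and let $J$ be the set of odd integers in
$[20\log d,\,40\log d]$. Put
\[
m=q^n\prod_{i=1}^{\ell}(q^{2i}-1),\qquad m_k=m\,(q^{2k}-1)\quad(k\in I).
\]
For $j\in J$, a prime $r$ is \emph{$j$-primitive} if the order of $q$
modulo $r$ is $j$ in case {\rm L}, and $2j$ in the other cases. An
element $y\ne1$ of $\Omega$ is a \emph{$j$-stingray} if every prime
dividing its order is $j$-primitive and $y-1$ has rank $s$, with $s$
as in Table~$1$.
\end{definition}

All the equations $x^{m_k}=1$, for $k\in I$, can be tested together
with $O(d\log q)$ operations: compute $x^m$, raise it repeatedly to the
power $q^2$, and compare the results with $x^m$. Our first theorem says
how often this test is passed, and what passing it reveals.

\begin{theorem}\label{the:prop}
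Let $d$ exceed a suitable absolute constant, and let $x$ be uniformly
distributed in $\Omega$. Let $B$ be the event that $x^{m_k}$ is scalar
for some $k\in I$. Let $A$ be the event that $x^{m_k}=1$ for some
$k\in I$ and that, for some $j\in J$, the part of $x$ belonging to the
$j$-primitive primes is a $j$-stingray. Then
\[
\frac1{20\sqrt n}\le P(A)\le P(B)\le\frac{40}{\sqrt n}.
\]
In particular $P(A\mid B)$ is bounded below independently of $d$
and~$q$.
\end{theorem}

An \emph{operation} in a black-box group is a multiplication, an
inversion or an equality test, and an algorithm learns about group
elements only through equality tests. As in \cite{NP06}, a supply of
independent uniform random elements is assumed. A \emph{Las Vegas}
algorithm never gives a wrong answer, and gives an answer with
probability at least $1/2$. The \emph{standard generators} of $\Omega$
are those of Leedham-Green and O'Brien \cite{LGO}; there are at most
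eight. The following is our main result.

\begin{theorem}\label{the:main}
Let $G$ be a black-box group isomorphic to a central quotient of a
given group $\Omega$ from Table~$1$.
\begin{enumerate}
\item[(a)] A Las Vegas algorithm finds the images of the standard
generators under an epimorphism $\varphi\colon\Omega\to G$, using
$O(\log d)$ random elements and
\[
O(d^{3/2}\log q)+q^{O(1)}
\]
operations.
\item[(b)] Given these images and $x\in G$, a Las Vegas algorithm
finds a preimage of $x$ under $\varphi$ with
$O(\min\{p,\log q\}\,d^2\log q)+q^{O(1)}$ operations.
\item[(c)] Let $q$ be fixed. Given a generating sequence $X$ for $G$,
preimages of all its members under one epimorphism can be found with
$O(|X|\log|G|)$ operations. For simple $G$ this is optimal up to a
constant factor.
\end{enumerate}
\end{theorem}

The calculations made outside the black box take time polynomial in
$d$ and $q$. The term $q^{O(1)}$ in (a) arises only from recognising
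subgroups of dimension $O(\log d)$. If the customary oracles for
$\SL_2$ and for discrete logarithms are allowed, then for large $d$
our proof replaces this term by $(\log q)^{O(1)}$; see
Definition~\ref{def:adm}. We do not know whether the exponent $3/2$ is
best possible. Our constants are large, and we make no claim about
practical running times.

\subsection{Brief comments on the method}
The algorithm has two stages. The first finds a stingray. An element
passes our test if the associated element of the Weyl group has a cycle
of length $k\in I$. The exponent $m$ disposes of all the short cycles,
and one sequence of $q^2$-th powers then tries about $\sqrt n/2$ values
of $k$ for the price of one. The two-part exponent recalls the second
stage of Pollard's $p-1$ method. We pass to the Weyl group by the
method of \cite{Lehrer,NP10}, and then argue as in \cite{NP06} with the
cycles through specified points.

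The second stage performs Gram--Schmidt orthogonalisation inside the
black box. Vectors are stored as unipotent elements, and inner products
are read from commutators. The usual procedure needs about $d^2$ inner
products, which is too many. We keep instead a single group element $z$
for which $z^2-z+1$ is the orthogonal projection away from all the
basis vectors found so far. A first moment estimate shows that few
vectors are ever left waiting for a hyperbolic partner. This stage is
nearly linear in $d$, and it is the same for all four cases and all
characteristics.

Section~\ref{sec:forms} fixes notation and lists the results we quote.
Section~\ref{sec:prop} contains the probability estimates, including
Theorem~\ref{the:prop}. The second stage is described in
Section~\ref{sec:vec}, and Theorem~\ref{the:main} is proved in
Section~\ref{sec:proof}.

\subsection{Black-box algorithms for recognising classical groups}
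Cooperman, Finkelstein and Linton \cite{CFL} treated $\SL_d(2)$, and
Kantor and Seress \cite{KS} treated all classical groups in time
polynomial in $d$ and $q$. Brooksbank and Kantor
\cite{Br03,Br08,BK01,BK06} obtained time polynomial in $d$ and $\log q$
by using oracles for $\SL_2$ and discrete logarithms. Storing vectors
in a unipotent radical, and reading forms from commutators, are ideas
from this line of work.

The closest result to Theorem~\ref{the:main}(a) is that of Dietrich,
Leedham-Green and O'Brien \cite{DLO}. For fixed $q$ they find standard
generators with $O(d\log d)$ group operations, random elements, and
calls to oracles which return orders and arbitrary powers of elements.
In our model such calls must be paid for. Raising a single element to
the exponent of $G$ already takes about $d^2\log q$ operations. So does
the usual search for an element with an irreducible constituent of
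prescribed large dimension, which needs about $d$ trials. We know of no
earlier algorithm that uses $o(d^2)$ operations, even for $\SL_d(2)$.
Black-box rewriting from given standard generators was studied in
\cite{AMPS}, and the main novelty of Theorem~\ref{the:main} lies in
part (a).

Descent to dimension $O(\log d)$ by means of stingrays was proposed by
Neunh\"offer and Seress and analysed in \cite{GNP,NP14,PSY}. Horn,
Niemeyer, Praeger and Rademacher \cite{HNPR} use it for $\SL_d(q)$ in
its natural representation, and climb back by repeatedly doubling the
dimension. We follow this outline, and we rely on the generation
theorem of \cite{GNP}. The algorithm of \cite{HNPR} works with the
matrices themselves, which a black box does not provide.

\section{On Forms and Isometries}\label{sec:forms}

We treat the four cases together by regarding $\SL_d(q)$ as a unitary
group over a ring, as in \cite{HO}. Let $K$ and $\varepsilon$ be as in
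Table~1. The map $c\mapsto\bar c$ on $K$ interchanges the two
components in case L, is the $q$-th power map in case U, and is
otherwise the identity. Groups act on the right, and $[x,y]=x^{-1}x^y$.

A \emph{classical space} is a free $K$-module $V$ with a form which is
linear in the first variable and satisfies
$(w,v)=\varepsilon\overline{(v,w)}$, of the following kind. In cases U
and S the form is non-degenerate. In case O it is the polar form of a
non-singular quadratic form $Q$; its radical has dimension $1$ if $q$
is even and $\dim V$ is odd, and is otherwise zero. In these three
cases $V^\circ$ denotes $V$ modulo the radical. In case L we take
$V=V^\circ\oplus(V^\circ)^*$ for an $\F_q$-space $V^\circ$, with
\[
\big((v,\theta),(v',\theta')\big)=\big(\theta'(v),\theta(v')\big).
\]
Let $\Omega(V)$ be the derived group of the isometry group. Then
$\Omega=\Omega(V)$ for a classical space $V$ of rank $d$.

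A \emph{subspace} is a free submodule, and its dimension is its rank.
We write $Y^\circ$ for the image in $V^\circ$ of a submodule $Y$. A
subspace $Y$ is \emph{non-degenerate} if its Gram matrix is invertible.
Then $V=Y\perp Y^\perp$, and $\Omega(Y)$ is a subgroup of $\Omega(V)$
acting trivially on $Y^\perp$. In case L the two components of a Gram
matrix are transposes of each other, and its rank means their common
rank. The letter $F$ denotes $K$ if $K$ is a field, and either
component of $K$ in case L.

For $v\in V$ put $\Lambda(v)=\{Q(v)\}$ in case O, and
$\Lambda(v)=\{a\in K: a+\varepsilon\bar a=(v,v)\}$ otherwise. Call $v$
\emph{singular} if $0\in\Lambda(v)$. A \emph{hyperbolic pair} consists
of singular vectors $e,f$ with $(f,e)=1$, and a \emph{hyperbolic basis}
is a basis made of mutually orthogonal hyperbolic pairs. Every
classical space has a \emph{standard basis}, consisting of mutually
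orthogonal hyperbolic pairs followed by at most two vectors orthogonal
to them. In particular, a free module with a possibly degenerate form
of rank at least $6$ contains two orthogonal hyperbolic pairs.

The next lemma records standard consequences of Witt's theorem, the
order formulae and the description of the automorphisms of the
classical groups; see \cite[Chapter~2]{KL}.

\begin{lemma}\label{lem:facts}
Let $W$ be a classical space of sufficiently large dimension.
\begin{enumerate}
\item[(a)] The number of subspaces of $W$ isometric to a given
non-degenerate $t$-subspace lies between two positive constant
multiples of $|K|^{t(\dim W-t)}$.
\item[(b)] Each orbit of $\Omega(W)$ on non-zero vectors of $W^\circ$,
on linearly independent pairs in $W^\circ$, or on non-zero
homomorphisms $W\to F$ contains a proportion at least $q^{-5}$ of all
vectors, pairs or homomorphisms, respectively.
\item[(c)] If $W'$ is a classical space of the same type and dimension,
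then each isomorphism $\Omega(W)\to\Omega(W')$ is induced by a
semilinear similarity $W\to W'$.
\end{enumerate}
\end{lemma}

In case L, the maps which are semilinear with respect to
$c\mapsto\bar c$ account for the graph automorphism.

For singular $u$, for $v\in u^\perp$ and for $a\in\Lambda(v)$, the
\emph{Eichler transformation}
\[
T(u,v,a)\colon x\mapsto x+(x,u)v-\varepsilon\big((x,v)+a(x,u)\big)u
\]
is a unipotent element of $\Omega(V)$. Relative to a standard basis
$e_1,f_1,e_2,\dots$, each root element of $\Omega(V)$ has this form,
with $u\in\{e_i,f_i\}$ for some $i$, and with $v$ a combination of at
most two basis vectors coming after $f_i$.

\begin{lemma}\label{lem:eichler}
Let $u,u'$ be orthogonal singular vectors, let $v,w$ be orthogonal to
both, and let $a\in\Lambda(v)$, $b\in\Lambda(w)$, $c\in K$. Let $g$ be
an isometry. Then
\begin{align}
T(u,v,a)\,T(u,w,b)&=T(u,v+w,a+b+(v,w)),\label{eq:add}\\
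T(u,v,a)^g&=T(ug,vg,a),\label{eq:conj}\\
T(\bar cu,v,a)&=T(u,cv,c\bar ca),\label{eq:scal}\\
[T(u,v,a),T(u',w,b)]&=T(u,-\varepsilon(v,w)u',0),\label{eq:comm}\\
T(u+u',v,a)&=T(u,v,a)\,T(u',v,a)\,T(u,\bar au',0).\label{eq:split}
\end{align}
\end{lemma}

\begin{proof}
The first three identities follow on substituting in the definition.
The element $T(u',w,b)$ fixes $u$ and maps $v$ to
$v-\varepsilon(v,w)u'$, so \eqref{eq:comm} follows from \eqref{eq:conj}
and \eqref{eq:add}. Since $(v,v)=a+\varepsilon\bar a$, the image of $x$
under $T(u+u',v,a)$ exceeds its image under $T(u,v,a)T(u',v,a)$ by
\[
\bar a(x,u)u'-\varepsilon a(x,u')u=xT(u,\bar au',0)-x .
\]
All these maps preserve $(x,u)$ and $(x,u')$, and \eqref{eq:split}
follows.
\end{proof}

We now state the results quoted from the literature on recognition.

\begin{definition}\label{def:adm}
A number $\rho=\rho(q)\ge\max\{2,\log q\}$ is \emph{admissible} if there
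are Las Vegas algorithms, each using $(t\rho)^{O(1)}$ operations, for
the following tasks. Given two generators of a black-box group $M$
isomorphic to $\Omega(E)$, where $E$ is a classical space of large
dimension $t$, set up an isomorphism $M\to\Omega(E)$; and evaluate this
isomorphism, or its inverse, on a given element.
\end{definition}

By Kantor and Seress \cite[Theorem~1.1]{KS}, \emph{the value $\rho=q$
is admissible}. The random elements of $M$ which they need are made
from the two generators by Babai's algorithm \cite{Babai}, at a cost
polynomial in $\log|M|$. Their theorem for the simple group $M/Z(M)$
suffices, since a root element is lifted by taking the $p$-part of a
preimage, every element is a product of $O(t^2)$ root elements, and
$|Z(M)|\le t$. If calls to oracles for $\SL_2$ and discrete logarithms
count as operations, then $\rho=\max\{2,\log q\}$ is admissible by
\cite{Br03,Br08,BK01,BK06}.

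\begin{theorem}\label{the:gen}
Let $E$ be a classical space of dimension $2s>8$, and let $\mathcal C$
be a conjugacy class of $j$-stingrays in its isometry group. The
proportion of pairs in $\mathcal C\times\mathcal C$ which generate
$\Omega(E)$ is at least a positive absolute constant.
\end{theorem}

This is due to Glasby, Niemeyer and Praeger, and most cases were proved
earlier in \cite{PSY}. In detail, by \cite[Theorem~1.3]{GNP} the
proportion of generating pairs exceeds $0.248$ among the pairs $(y,y')$
with $[E^\circ,y]\cap[E^\circ,y']=0$. The latter pairs form a
proportion bounded away from zero. In case L this proportion is
$\prod_{i\le s}(1-q^{-i})^2/\prod_{i\le 2s}(1-q^{-i})>1/4$, and for the
other cases see \cite[Theorem~1.1]{GIM}.

Finally we need three properties of the standard generators.
\begin{enumerate}
\item[(G1)] Each of them either permutes a standard basis up to signs,
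or acts only on the span of a bounded number of basis vectors
\cite{LGO}. Hence each is an explicit product of $O(d)$ root elements.
\item[(G2)] There is an explicit presentation of $\Omega$ on them with
$O(d)$ relations and total bit-length $O(d+\log q)$ \cite{LGO}. We use
only that it can be checked with $d(\log dq)^{O(1)}$ operations.
\item[(G3)] Gaussian elimination writes any matrix in $\Omega$ as a
straight-line program of length $O(d^2\log q)$ in them \cite{Costi}.
\end{enumerate}

\section{Estimating Proportions in Classical Groups}\label{sec:prop}

From now on $d$ exceeds a suitable absolute constant. We first reduce
Theorem~\ref{the:prop} to a question about permutations.

Choose $w\in S_n$ uniformly, and give each cycle of $w$ a sign $\eta$.
For a cycle of length $c$ take $\eta=1$ in case L and $\eta=(-1)^c$ in
case U. In cases S and O choose the signs uniformly, except that their
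product is prescribed in case O with $d$ even. To the signed
permutation $w$ there belongs a maximal torus $T_w$ of the isometry
group. It is a direct product of cyclic groups of orders $q^c-\eta$,
one for each cycle. Each factor acts only on its own orthogonal summand
of $V$, which has dimension $c$ in cases L and U, and $2c$ otherwise.

\begin{lemma}\label{lem:tori}
Up to conjugacy in the isometry group, the semisimple part of a uniform
element of $\Omega$ is distributed as a uniform element $t$ of
$T_w\cap\Omega$, with $w$ chosen as above. Given $w$, the $r$-parts of
the components of $t$, for primes $r\nmid q^2-1$, are independent and
uniform.
\end{lemma}

\begin{proof}
Let $\hat\Omega$ be the group of rational points of the connected
isometry group. The first assertion holds with $\hat\Omega$ and $T_w$ in
place of $\Omega$ and $T_w\cap\Omega$, by \cite{Lehrer,NP10}. The
subgroup $\Omega$ contains all unipotent elements of $\hat\Omega$, and
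each $T_w$ maps onto $\hat\Omega/\Omega$. So conditioning on membership
of $\Omega$ gives the first assertion. The second holds because
$|\hat\Omega:\Omega|$ divides $q^2-1$.
\end{proof}

\noindent\emph{Proof of Theorem}~\ref{the:prop}.\quad
We use Zsigmondy's theorem: for $i>6$ there is a prime $r$ modulo which
$q$ has order $i$, and necessarily $r>i$.

We begin with the upper bound. Fix $k\in I$. For $c\le n$ put
$\theta(c)=1$ if $c\le2\ell$ or $c\mid2k$, and $\theta(c)=1/c$
otherwise. In the second case $q^c-\eta$ has a prime divisor $r>c$
modulo which $q$ has order $c$ or $2c$, and $r$ does not divide $m_k$.
The scalars in $\Omega$ have order dividing $q^2-1$. So if $x^{m_k}$ is
scalar, the $r$-part of the component of $t$ on a cycle of length $c$
is trivial. By Lemma~\ref{lem:tori}, the probability given $w$ that
$x^{m_k}$ is scalar is at most the product of the numbers $\theta(c)$
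over the cycles of $w$. As $2k$ has at most $2\sqrt{2n}$ divisors,
\[
\sum_{c\le n}\theta(c)\le2\ell+2\sqrt{2n}+1+\ln n\le5\sqrt n .
\]

The length $c$ of the cycle of $w$ through the point $1$ is uniform on
$\{1,\dots,n\}$. The only $c>2n/3$ with $\theta(c)=1$ is $c=k$, so the
values $c>2n/3$ contribute at most $2/n$. If $c\le2n/3$, then the
length of the cycle through the least remaining point is uniform on
$\{1,\dots,n-c\}$, where $n-c\ge n/3$. These values of $c$ therefore
contribute at most $(5\sqrt n/n)(15\sqrt n/n)=75/n$. Summing over $k$
gives $P(B)\le77|I|/n\le40/\sqrt n$.

We turn to the lower bound. The events that $w$ has a $k$-cycle, for
$k\in I$, are disjoint and have probabilities $1/k$. Condition on one
of them. The rest of $w$ is a uniform permutation of $n-k\le\ell$
points, so the exponent of $T_w$ divides $m_k$. Also $q^n\ge d$, so
every unipotent element has order dividing $q^n$. Thus $x^{m_k}=1$.

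For $j\in J$ with $j\nmid k$, let $E_j$ be the event that the following
all hold: $w$ has exactly one cycle of length divisible by $j$; this
cycle has length $j$, and has sign $-1$ unless we are in case L; and
the corresponding component of $t$ has order divisible by a
$j$-primitive prime. A $j$-primitive prime divides $q^c\pm1$ only if
$j\mid c$. Hence on $E_j$ the $j$-primitive part of $t$ is a
$j$-stingray.

Put $\sigma=1$ in cases L and U, and $\sigma=1/2$ otherwise. Any
condition on the product of the signs is absorbed by the $k$-cycle. A
uniform permutation of at most $n$ points has, on average, at most
$(1+\ln n)/j$ cycles of length divisible by $j$. Since
$j\le\ell/2\le n-k$, we obtain
\[
P(E_j)\ge\frac{\sigma}{j}\Big(1-\frac{1+\ln n}{j}\Big)\Big(1-\frac1j\Big)
\ge\frac{0.9\,\sigma}{j}.
\]
Also $P(E_j\cap E_{j'})\le\sigma^2/(jj')$ for $j\ne j'$. Let $S_k$ be
the sum of $\sigma/j$ over the $j\in J$ not dividing $k$. As
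$\sum_{j\in J}1/j\to\frac12\ln2$, we have $S_k\le0.35$. So some $E_j$
occurs with conditional probability at least
$0.9S_k-S_k^2/2\ge0.7S_k$. Each $j\in J$ divides a proportion $o(1)$ of
the members of $I$, so the mean of $S_k$ over $k\in I$ is
$\frac\sigma2\ln2+o(1)\ge0.17$. Therefore
$P(A)\ge0.119\,|I|/n\ge1/(20\sqrt n)$. \hfill$\Box$

\begin{lemma}\label{lem:pair}
Let $y$ be a $j$-stingray with $j\in J$, let $U=[V,y]$, and let $g$ be
uniform in $\Omega$. With probability at least a positive constant,
$E=U+Ug$ is a non-degenerate $2s$-subspace and
$\langle y,y^g\rangle=\Omega(E)$.
\end{lemma}

\begin{proof}
The subspace $U$ is non-degenerate, and every isometry of $U^\perp$
centralises $y$. So the class $\mathcal C$ of $y$ in $\Omega$ is also
its class in the isometry group. Let $N$ be the number of
$y'\in\mathcal C$ with $[V,y']=U$. By Lemma~\ref{lem:facts}(a),
$|\mathcal C|^2=O(N^2|K|^{2s(d-s)})$. For a non-degenerate
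$2s$-subspace $E$, the set $\mathcal C\cap\Omega(E)$ is a single class
of the isometry group of $E$, by Witt's theorem. By
Theorem~\ref{the:gen} and Lemma~\ref{lem:facts}(a), the number of pairs
in $\mathcal C\times\mathcal C$ which generate some $\Omega(E)$ is at
least a constant times
\[
|K|^{2s(d-2s)}\big(N|K|^{s^2}\big)^2=N^2|K|^{2s(d-s)} .
\]
No pair is counted twice, since a generating pair determines $E$. By
conjugation we may take the first member of the pair to be $y$.
\end{proof}

The last estimate controls the degeneracy met during
orthogonalisation.

\begin{lemma}\label{lem:corank}
Let $W$ be a classical space of large dimension, let $D$ be a
non-degenerate subspace, and let $\pi$ be the orthogonal projection of
$W$ onto $D^\perp$. Let $x_1,\dots,x_t$ be part of a basis of $D$, and
let $g$ be uniform in a coset of $\Omega(W)$ in the isometry group.
\begin{enumerate}
\item[(a)] If $t<\dim D^\perp$, and $\kappa$ is the corank of the Gram
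matrix of $x_1g\pi,\dots,x_tg\pi$, then the mean of $q^\kappa$ is at
most $q^7$.
\item[(b)] If $t\ge\dim D^\perp$, then these vectors fail to span
$D^\perp$ with probability at most $2q^{5+\dim D^\perp-t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=\langle x_1,\dots,x_t\rangle$. The image under $g^{\pm1}$ of a
fixed vector, pair or homomorphism is uniform on an orbit of
$\Omega(W)$, so Lemma~\ref{lem:facts}(b) applies.

(a) Since $(x\pi,x'\pi)=(x\pi,x')$, the number $|F|^\kappa\ge q^\kappa$
counts the $x\in W^\circ$ for which
\[
xg^{-1}\in Y^\circ\quad\text{and}\quad x\pi g^{-1}\in(Y^\perp)^\circ .
\]
If $x$ lies in neither $D^\circ$ nor $(D^\perp)^\circ$, then $x$ and
$x\pi$ are linearly independent. As
$|Y^\circ|\,|(Y^\perp)^\circ|=|W^\circ|$, such an $x$ is counted with
probability at most $q^5/|W^\circ|$. These vectors contribute at most
$q^5$ to the mean.

Any other non-zero $x$ is counted with probability at most
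$q^5|Y^\circ|/|W^\circ|$. Both $|D^\circ|$ and $|(D^\perp)^\circ|$ are
at least $|Y^\circ|$, and their product is $|W^\circ|$. So these vectors
contribute at most $2q^5$. The mean is therefore at most
$1+3q^5\le q^7$.

(b) If the vectors do not span, then some non-zero homomorphism
$W\to F$ vanishes on both $D$ and $Yg$. There are at most two choices
of $F$. For each, $|F|^{\dim D^\perp}$ homomorphisms vanish on $D$, and
each non-zero one vanishes on $Yg$ with probability at most
$q^5|F|^{-t}$.
\end{proof}

\section{Computing with Vectors in a Black Box}\label{sec:vec}

Write $G=\Omega(V)/Z$. We identify a subgroup which meets $Z$ trivially
with its image in $G$. This applies to unipotent subgroups, and to
$\Omega(E)$ for every proper non-degenerate subspace $E$. An element of
$G$ \emph{represents} an isometry $g$ if it is the image of a scalar
multiple of $g$. Conjugation by such an element agrees with conjugation
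by $g$.

Fix an admissible $\rho$. A \emph{step} is a computation using
$(\rho\log d)^{O(1)}$ operations, so that $(\log d)^{O(1)}$ steps again
form a step. We repeat the algorithms of Definition~\ref{def:adm} up to
$O(\log d)$ times, so that on valid input each call fails with
probability at most $d^{-3}$. In dimension $O(\log d)$ each such call is
a step. We shall make $O(d^2)$ calls, so these failures have total
probability $o(1)$.

\begin{notation}\label{not:codes}
Let $y$ be a $j$-stingray with $j\in J$. Put $U=[V,y]$, $W=U^\perp$ and
$H=\Omega(U)=\langle h_1,h_2\rangle$. Let $U_0\le U$ have hyperbolic
basis $e_1,f_1,e_2,f_2,e_3,f_3$. A \emph{code} for a vector
$v\in U_0^\perp$ is an element $T(e_1,v,a)$ of $G$, and we call $a$ its
\emph{parameter}. For $c\in K$ put $R(c)=T(e_1,ce_2,0)$. We say that $H$
is \emph{available} if one step suffices to pass in either direction
between an element of $H\le G$ and its matrix on $U$.
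\end{notation}

The algorithm holds codes of vectors without knowing their coordinates.

\begin{lemma}\label{lem:codes}
Suppose that $H$ is available. From codes for $v$ and $w$, each of the
following can be computed in one step:
\begin{enumerate}
\item[(a)] the value $(v,w)$ and the parameter of the code for $v$, and
hence $Q(v)$ in case {\rm O};
\item[(b)] a code for a given $K$-linear combination $v'$ of $v$ and
$w$, with any prescribed parameter in $\Lambda(v')$;
\item[(c)] a code for $vg$, given an element of $G$ representing an
isometry $g$ which is trivial on $U_0$;
\item[(d)] the element $T(w,v,a)$ for given $a\in\Lambda(v)$, if $w$ is
singular and orthogonal to $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup $\Omega(U_0)$ of $H$ fixes $U_0^\perp$ pointwise, and has
elements mapping $e_1$ to any of the vectors $e_i$, $f_i$ ($i\le3$) and
$e_1+ce_2$. By \eqref{eq:conj} we can pass between $T(e_1,v,a)$ and
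$T(u,v,a)$ for each such vector $u$.

(a) Equations \eqref{eq:comm} and \eqref{eq:split}, with $u=e_1$ and
$u'=e_2$, give the elements $R(-\varepsilon(v,w))$ and $R(\bar a)$.
They lie in $H$, so we can read their matrices.

(b) Codes are added by \eqref{eq:add}. Equation \eqref{eq:split} with
$u=e_1$ and $u'=\bar ce_2$ gives $T(\bar ce_2,v,a)$. By \eqref{eq:scal}
this is $T(e_2,cv,c\bar ca)$, from which we get a code for $cv$. The
parameter is adjusted by multiplying by an element $T(e_1,0,b)$ of $H$.

(c) This is \eqref{eq:conj}.

(d) By (b) we can form $T(f_1,\varepsilon w,0)$, which maps $e_1$ to
$e_1+w$ and fixes $v$. Conjugating $T(e_1,v,a)$ by it gives
\[
T(e_1+w,v,a)=T(e_1,v,a)\,T(w,v,a)\,T(e_1,\bar aw,0),
\]
and the two outer factors on the right are codes.
\end{proof}

\begin{lemma}\label{lem:proj}
Suppose that $H$ is available, and that $D\le W$ has a coded hyperbolic
basis and dimension divisible by $4$. There is an element $z_D$ of
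$\Omega$, trivial on $D^\perp$, such that $z_D^2-z_D+1$ is the
orthogonal projection onto $D^\perp$. Given the image of $z_D$ in $G$,
one step suffices to project a coded vector, or to update $z_D$ when
two coded hyperbolic pairs are added to the basis.
\end{lemma}

\begin{proof}
Group the hyperbolic pairs in twos. For the pairs $e,f$ and $e',f'$, the
element $T(e,f',0)\,T(e',-f,0)$ acts by
\[
f\mapsto f',\quad f'\mapsto f'-f,\quad e\mapsto e+e',\quad e'\mapsto-e,
\]
and fixes the orthogonal complement of these four vectors. On each of
$\langle f,f'\rangle$ and $\langle e,e'\rangle$ it has trace $1$ and
determinant $1$. Let $z_D$ be the product of these elements. Then
$z_D^2-z_D+1$ is zero on $D$ and is the identity on $D^\perp$, in every
characteristic. The assertions about cost follow from
Lemma~\ref{lem:codes}.
\end{proof}

Next we turn random elements of $G$ into random isometries of $W$.

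\begin{lemma}\label{lem:sift}
There is a procedure which takes $y,h_1,h_2$ and a uniform element $g$
of $G$, uses one step, and succeeds with probability at least a positive
constant. On success it returns $\gamma\in G$ such that $g\gamma$
represents an isometry $\hat g$ which is trivial on $U$. The
distribution of $\hat g$ is then a mixture of uniform distributions on
cosets of $\Omega(W)$.
\end{lemma}

\begin{proof}
Lift $g$ to a uniform element of $\Omega$. Suppose that
$M=\langle y,y^g\rangle$ equals $\Omega(E)$, as in
Lemma~\ref{lem:pair}. Then $M$ contains $H$ and $H^g$. By Witt's theorem
some $\gamma\in M$ agrees with $g^{-1}$ on $Ug$, and hence satisfies
\begin{equation}\label{eq:cent}
(h_1^g)^\gamma=h_1,\qquad(h_2^g)^\gamma=h_2 .
\end{equation}

To find a solution, recognise $M$ and compute the matrices of the $h_i$
and the $h_i^g$. By Lemma~\ref{lem:facts}(c), each of these two pairs
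generates a naturally embedded subgroup on an $s$-subspace. Linear
algebra gives the module isomorphism between the two subspaces, which is
unique up to a scalar. Scale it to an isometry, extend it by Witt's
theorem, adjust it on the orthogonal complement so that it lies in the
derived group, and map it back to $M$.

For arbitrary $g$ we attempt this computation and abandon it if it
exceeds its cost bound. We declare success if and only if
\eqref{eq:cent} holds. In that event $g\gamma$ centralises $H$ modulo
$Z$, and so centralises $H$, since $H$ is perfect. It therefore
preserves $U$ and $W$ and acts on $U$ as a scalar $\lambda$ with
$\lambda\bar\lambda=1$. Put $\hat g=\lambda^{-1}g\gamma$.

We may write $g=g_1g_0$, with $g_1$ and $g_0$ independent and uniform
in $\Omega(W)$ and $\Omega$ respectively. The procedure uses $g$ only
through $y^g,h_1^g,h_2^g$, and these do not depend on $g_1$. So success,
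$\gamma$ and $\lambda$ are independent of $g_1$, and
$\hat g=g_1(\lambda^{-1}g_0\gamma)$ has the stated distribution.
\end{proof}

\begin{theorem}\label{the:up}
Given $j\in J$ and the image in $G$ of a $j$-stingray, an algorithm
using $O(\log d)$ random elements and $O(d)$ steps finds, with
probability at least a positive constant, the images of the standard
generators under an epimorphism $\Omega\to G$.
\end{theorem}

\begin{proof}
\emph{Starting.} Take a random $g$ and try to recognise
$\langle y,y^g\rangle$. By Lemma~\ref{lem:pair}, with probability
bounded away from zero this group is $\Omega(E)$ and we obtain an
isomorphism onto a matrix group. Assume that this happens. By
Lemma~\ref{lem:facts}(c) the isomorphism is induced by a semilinear
similarity. Twisting $V$ by an automorphism of $K$ and rescaling its
form do not change the group $\Omega(V)$. So we may suppose that the
isomorphism gives the matrices of the elements of $\Omega(E)$ with
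respect to a basis of $E$ on which the form is known.

The matrix of $y$ tells us $U$, and we choose $U_0$, $h_1$ and $h_2$.
Now $H$ is available, and any vector of $E\cap U_0^\perp$ can be coded
in one step. Choose $D\le E\cap W$ with a hyperbolic basis and with
dimension divisible by $4$ and at least $s-5$. Code this basis and form
$z_D$. For the rest of the proof $D^\perp$ is taken inside $W$.

\medskip
\emph{One round.} While $\dim D^\perp>s$ we proceed as follows. Put
\[
t=\min\{\dim D,\ \dim D^\perp-1\}\ge s-5,
\]
and let $x_1,\dots,x_t$ be the first $t$ basis vectors of $D$. Apply
Lemma~\ref{lem:sift} to fresh random elements until an isometry $\hat g$
is obtained. We keep a list $\mathcal L$ of coded vectors orthogonal to
the current $D$, and it is empty at the start of the round.

For $i=1,\dots,t$ in turn, project $x_i\hat g$ onto the current
$D^\perp$, append the result to $\mathcal L$, and compute the form (and
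$Q$ in case O) on $\mathcal L$. This gives a form on the free module
$K^{\mathcal L}$. If its rank is at least $6$, find two orthogonal
hyperbolic pairs in $K^{\mathcal L}$ and a basis of their orthogonal
complement. Add the images in $W$ of the two pairs to the basis of $D$,
update $z_D$, and replace $\mathcal L$ by the images of the basis of the
complement. Repeat this until the rank is at most $5$. At the end of the
round discard $\mathcal L$.

To analyse the round, let $D_0$ be the value of $D$ at its start. After
stage $i$, the basis of $D$ followed by $\mathcal L$ arises by an
invertible linear substitution from the basis of $D_0$ followed by
$x_1\hat g,\dots,x_i\hat g$. So the corank of the Gram matrix of
$\mathcal L$ is the corank $\kappa$ in Lemma~\ref{lem:corank}(a), taken
for $D_0$ and $x_1,\dots,x_i$. Thus $|\mathcal L|\le\kappa+5$. By
Markov's inequality,
\begin{equation}\label{eq:short}
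|\mathcal L|\le12+2\log d
\end{equation}
after stage $i$, except with probability at most $d^{-2}$. We give up if
\eqref{eq:short} ever fails.

Under \eqref{eq:short} each stage is one step, by
Lemmas~\ref{lem:codes} and~\ref{lem:proj}. Since $s\ge20\log d$, the
round increases $\dim D$ by at least $t-12-2\log d\ge t/2$. So it
either multiplies $\dim D$ by at least $3/2$, or at least halves
$\dim D^\perp-1$. Hence there are $O(\log d)$ rounds and at most $2d$
stages in all, and we give up with probability $o(1)$. Also, with
probability $1-o(1)$, a supply of $O(\log d)$ random elements is enough
for all the applications of Lemma~\ref{lem:sift}.

\medskip
\emph{Finishing.} Now $\dim D^\perp\le s$. Obtain one more isometry
$\hat g$, apply it to $2s$ basis vectors of $D$, and project. By
Lemma~\ref{lem:corank}(b) the resulting vectors span $D^\perp$, except
with probability at most $2q^{5-s}=o(1)$. Together with a basis of
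$U\cap U_0^\perp$, they form a list of $O(\log d)$ coded vectors which
spans the orthogonal complement of $U_0+D$ in $V$. Compute the form on
this list. A combination of its members is zero exactly when it is
orthogonal to all of them and, in case O, singular. So linear algebra
gives a coded standard basis of this complement.

We now have a standard basis of $V$ which begins with the basis of
$U_0$, and whose other members are coded. Consider a root element
$T(u,v,a)$ relative to this basis. If $u,v\in U_0$ it lies in $H$. If
$u\in U_0$ and $v\in U_0^\perp$ it is an $\Omega(U_0)$-conjugate of a
code. Otherwise $u,v\in U_0^\perp$ and Lemma~\ref{lem:codes}(d) applies.
So every root element costs one step. Up to a scalar multiple of the
form, our basis is converted into that of the standard copy by
rescaling the vectors and changing the last two. By (G1) the standard
generators therefore cost $O(d)$ steps.
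\end{proof}

\section{Proof of Theorem~\ref{the:main}}\label{sec:proof}

If $d$ is bounded then $|G|=q^{O(1)}$, and we can enumerate $G$ from a
bounded number of random elements. So we continue to assume that $d$ is
large.

\medskip
\noindent\emph{Proof of Theorem}~\ref{the:main}(a).\quad
Let $t$ be least with $2^t-1\ge100\sqrt n$, and take random elements
$g_1,\dots,g_t$. Form the products $g_1^{a_1}\cdots g_t^{a_t}$ for the
non-zero $a\in\{0,1\}^t$, at a cost of one multiplication each. As in
\cite{ER}, these products are uniform and pairwise independent, because
for any two of them some $g_i$ occurs in just one.

Test the equations $x^{m_k}=1$, for $k\in I$, on each product $x$. Since
$\log m=O(n\log q)$, this takes $O(d^{3/2}\log q)$ operations in all.
Lift the $g_i$ to uniform elements of $\Omega$. A product satisfying $A$
passes the test, and a product which passes satisfies $B$. By
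Theorem~\ref{the:prop} the number of products satisfying $A$ has mean at
least $5$, and its variance is at most its mean. By Chebyshev's
inequality this number is zero with probability at most $1/5$. By
Markov's inequality, more than $10^5$ products pass with probability at
most $1/10$, and in that event we give up.

For each product $x$ which passes, choose $k$ with $x^{m_k}=1$. For each
$j\in J$, raise $x$ to the largest divisor of $m_k$ which has no
$j$-primitive prime factor. This exponent is found by computing greatest
common divisors, and the power generates the $j$-primitive part of
$\langle x\rangle$. With $O(d\log d\log q)$ further operations we thus
obtain $O(\log d)$ candidates $(y,j)$. With probability at least $7/10$,
one of them is the image of a $j$-stingray.

Draw $O(\log d)$ fresh random elements, and run the algorithm of
Theorem~\ref{the:up} on every candidate with these same elements.
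Abandon any run which exceeds its cost bound or meets inconsistent data.
Accept an output if its members are not all trivial and satisfy the
presentation (G2). An accepted output defines a non-trivial homomorphism
$\varphi\colon\Omega\to G$. This is onto, since $\Omega$ and $G$ are
quasisimple with the same simple quotient. So an accepted output is
always correct. Some output is accepted with probability bounded away
from zero, and a bounded number of repetitions raises this to $1/2$.

For some constant $C$, the runs and checks together cost at most
\[
d(\log d)^C\rho^C\le\big(d(\log d)^C\big)^{5/4}+\rho^{5C}
=O(d^{3/2})+\rho^{5C}
\]
operations. The total is $O(d^{3/2}\log q)+\rho^{O(1)}$ for every
admissible $\rho$, and we take $\rho=q$. \hfill$\Box$

\bigskip
For part (b) we need a faster way to read elements of $K$. The use of
quadratic characters for this purpose goes back to work on black-box
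fields \cite{BL}.

\begin{lemma}\label{lem:read}
Suppose that the elements of $\Omega(U_0)\le G$ have been listed with
their matrices. Then $c$ can be determined from $R(c)$ with
$O(\min\{p,\log q\}\log q)$ operations.
\end{lemma}

\begin{proof}
By \eqref{eq:add} and \eqref{eq:conj},
\[
R(b)R(c)=R(b+c),\qquad[T(e_1,bf_3,0),\,T(e_3,ce_2,0)]=R(bc).
\]
The entries of the commutator are conjugates of $R(b)$ and $R(c)$ by
fixed elements of $\Omega(U_0)$. So a ring operation on hidden elements
of $K$, or a comparison with a known element, costs $O(1)$ operations.
In case L we multiply by the two idempotents and treat the components
separately. Thus we may work in a field $F$ of order $p^t\le q^2$.

Take a chain of $\F_p$-subspaces $0=F_0<\dots<F_t=F$, and put
$c_i=\prod_{b\in F_i}(c-b)$. Then $c_0=c$, $c_t=0$, and
$c_{i+1}=c_i^p-\beta_ic_i$ for known constants $\beta_i$. All the
$R(c_i)$ are computed with $O(t\log p)$ operations. Once $c_{i+1}$ is
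known there are at most $p$ possibilities for $c_i$, and we test them.
Working down from $i=t$ finds $c$ with $O(pt)$ operations.

For odd $p$ there is a second method. Let $\chi$ be the quadratic
character of $F$. If $c\ne c'$ then $\sum_b\chi(c+b)\chi(c'+b)=-1$, so
$\chi(c+b)\ne\chi(c'+b)$ for at least half of all $b\in F$. A greedy
choice therefore gives $O(\log q)$ elements $b$ for which the values
$\chi(c+b)$ determine $c$. Each value is found by powering, with
$O(\log q)$ operations.
\end{proof}

\noindent\emph{Proof of Theorem}~\ref{the:main}(b).\quad
Identify $G$ with $\Omega(V)/Z$ by means of $\varphi$. By (G3) the image
of any matrix costs $O(d^2\log q)$ operations. Choose $y$, $U$, $U_0$,
$h_1$, $h_2$ explicitly as in Notation~\ref{not:codes}, and extend the
basis of $U_0$ to a standard basis of $V$. Construct in $G$ the elements
$y,h_1,h_2$ and generators of $\Omega(U_0)$, and list this last group
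with $q^{O(1)}$ operations.

We also need codes for the basis vectors $b_i$ of $U_0^\perp$. All but a
bounded number of them are obtained from two codes by repeated
conjugation by one element which shifts the hyperbolic pairs. So far we
have used (G3) a bounded number of times.

Choose a uniform matrix $r\in\Omega$, and apply Lemma~\ref{lem:sift} to
the uniform element $g=x\varphi(r)$. With probability bounded away from
zero we recognise $M=\langle y,y^g\rangle=\Omega(E)$, and obtain
$\gamma\in M$ such that $g\gamma$ represents an isometry $\hat g$
trivial on $U$. By \eqref{eq:conj}, \eqref{eq:comm} and $O(d^2)$
applications of Lemma~\ref{lem:read}, we find all the values
$(b_i\hat g,b_{i'})$. They determine the matrix of $\hat g$, since an
isometry is determined by its action modulo the radical.

It remains to find the matrix of $\gamma$ on $V$. The isomorphism found
for $M$ is induced by a semilinear similarity defined on $E$, which is
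unique up to a scalar. Its restriction to $U$ intertwines the known
matrices of $h_1,h_2$ with their images. We recover this restriction by
trying each possible automorphism of $K$ and solving linear equations.
Only one automorphism can occur, because distinct twists of the natural
module of $H$ are not isomorphic.

We can therefore express the elements of $M$ as matrices relative to a
basis of $E$ which consists of a known basis of $U$ and a basis
$w_1,\dots,w_s$ of $E\cap W$, and on which the form is known. In
particular we can construct codes for the $w_i$ inside $M$. We read the
$O(sd)$ values $(w_i,b_{i'})$. These, together with $Q(w_i)$ if there is
a radical, give the coordinates of the $w_i$ and hence the matrix of
$\gamma$ on $V$.

Some scalar multiple of $\hat g\gamma^{-1}r^{-1}$ is a preimage of $x$.
The multiples lying in $\Omega$ form a coset of its centre, which is
cyclic of order at most $d$. Two further uses of (G3) and $O(d)$
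operations compare all their images with $x$. We return a matrix only if
its image is $x$, so the answer is never wrong. A bounded number of
repetitions gives success probability $1/2$. Since
$(q\log d)^{O(1)}=O(d)+q^{O(1)}$, the cost is as stated. \hfill$\Box$

\bigskip
\noindent\emph{Proof of Theorem}~\ref{the:main}(c).\quad
For fixed $q$, run (a) and then (b) for each member of $X$, repeating
each until it succeeds. The expected number of operations is
$O(|X|d^2)=O(|X|\log|G|)$, and Markov's inequality gives the upper
bound.

Now let $G$ be simple and let $k\ge2$. Suppose that an algorithm makes
at most $t$ equality tests, and succeeds with probability at least $1/2$
on every generating $k$-tuple. For large $d$ at least half of all
$k$-tuples generate $G$, by \cite{KLu}. So for some fixed choice of its
random bits and random elements, the algorithm succeeds on at least
$|G|^k/4$ tuples. With this choice it has at most $2^t$ possible
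outputs, and each output is correct for at most $|\mathrm{Aut}(G)|$
tuples. Hence
\[
t\ge(k-1)\log|G|-\log|\mathrm{Out}(G)|-2,
\]
which is at least a positive constant times $k\log|G|$. \hfill$\Box$

\begin{remark}
The algorithm of part {\rm(c)}, cut off at its cost bound, may be applied
to an arbitrary black-box group $\langle X\rangle$. It succeeds only
after checking a presentation of $\Omega$ on non-trivial generators and
writing every member of $X$ in terms of them. It is therefore also a
one-sided Monte Carlo test, of the same cost, for whether
$\langle X\rangle$ is a central quotient of $\Omega$.
\end{remark}

\end{document}
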